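\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Psef}{\overline{\Eff}}

\begin{document}

\title{On blow-ups of quadrics at very general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a smooth complex quadric of dimension $n\geq 3$ and let $X$ be
its blow-up at $k$ very general points. We prove that $X$ is a Mori dream
space if and only if $k\leq n+2$ or $(n,k)=(3,6)$, and that these are
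exactly the cases in which $X$ is log Fano. Past this bound the
pseudoeffective cone is not polyhedral. In dimensions three and four the
cause is a genus one fibration with infinite Mordell-Weil group, and in
higher dimension it is a fibration in geometrically rational surfaces.
\end{abstract}
\maketitle

\section*{Introduction}

Let $Q^n\subset\PP^{n+1}$ be a smooth complex quadric of dimension
$n\geq 3$ and let $Q^n_k$ be its blow-up at $k$ very general points. We ask
for which $k$ the Cox ring of $Q^n_k$ is finitely generated, that is, for
which $k$ this variety is a Mori dream space~\cite{HK}. A sufficient
condition for a smooth projective variety $X$ is to be {\em log Fano}: there
is an effective $\Q$-divisor $\Theta$ such that $(X,\Theta)$ is klt and
$-(K_X+\Theta)$ is ample~\cite{BCHM}.

For $\PP^n$ with $n\geq3$ the question was settled by Mukai~\cite{Mu} and
by Castravet and Tevelev~\cite{CT}: the answer is $k\leq n+3$ or
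$(n,k)\in\{(3,7),(4,8)\}$. These blow-ups are log Fano~\cite{AM}. For
quadrics, Massarenti and Rischter~\cite{MR} proved that $Q^n_k$ is weak
Fano, and thus a Mori dream space, if $k\leq 2$ or if $n=3$ and $k\leq 6$,
and that it is not weak Fano otherwise. They also asked for a classification
of the Mori dream blow-ups of Grassmannians, whose first case after
projective spaces is $\mathbb G(1,3)=Q^4$. To our knowledge the threshold
was not known for any quadric of dimension $n\geq 3$.

We determine it in every dimension.

\begin{introthm}\label{main}
For $X=Q^n_k$ with $n\geq 3$, these five conditions are equivalent:
\begin{enumerate}
\item $X$ has finitely generated Cox ring;
\item $X$ is log Fano;
\item the pseudoeffective cone $\Psef(X)$ is polyhedral;
\item $-K_X$ is big;
\item $k\leq n+2$ or $(n,k)=(3,6)$.
\end{enumerate}
\end{introthm}

In particular the bound for $\mathbb G(1,3)$ is six points. The range
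$k\leq n+2$ needs no generality beyond linear independence.

\begin{introthm}\label{logfano}
The blow-up of $Q^n$, $n\geq 3$, at any set of linearly independent points
is log Fano.
\end{introthm}

The other half of Theorem~\ref{main} comes from a fibration which appears
as soon as $k$ exceeds the bound.

\begin{introthm}\label{fibrations}
Let $X=Q^n_k$, with $(n,k)$ as in the table. Then some dense open subset
$U\subseteq X$ has a dominant morphism $\pi\colon U\to B$ with the listed
generic fiber.
\begin{center}\upshape
\begin{tabular}{|c|c|p{6.6cm}|}
\hline
$(n,k)$ & $\dim B$ & Generic fiber\\
\hline
$(3,7)$, $(4,7)$ & $n-1$ & a smooth projective genus one curve whose
Jacobian has infinite Mordell-Weil group\\
\hline
$(n,n+3)$, $n\geq5$ & $n-2$ & a smooth surface of tridegree $(n-1,1,1)$ in
$(\PP^1)^3$, minus finitely many points\\
\hline
\end{tabular}
\end{center}
In each case $\Psef(X)$ is not polyhedral and $-K_X$ is not big.
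\end{introthm}

Section~\ref{sec:models} describes the varieties of
Theorem~\ref{fibrations} as hypersurfaces in spaces of configurations of
points on a line. In Section~\ref{sec:mw} we use these models to construct
the two genus one fibrations. Section~\ref{sec:cones} deals with
pseudoeffective cones and ends with the proof of Theorem~\ref{fibrations}.
Theorems~\ref{logfano} and~\ref{main} are proved in Section~\ref{sec:cox}.

\section{Birational models}\label{sec:models}

Let $X$ be the blow-up of a smooth quadric $Q$ at $p_1,\dots,p_k$. We regard
it as a hypersurface in the blow-up $T$ of $\PP^{n+1}$ at the same points,
with exceptional divisors $E_i$ and hyperplane class $H$. All smooth quadrics
are projectively equivalent, so we may normalize the points and let $Q$ vary.

An open subset is called {\em large} if its complement has codimension at
least two. Forms on products of projective lines are written in affine
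coordinates. We use three standard facts without further comment.
\begin{itemize}
\item An injective morphism between smooth varieties of the same dimension
is an open immersion.
\item A dominant map of varieties sends very general points to very general
points, and a very general point of the target is the image of a very
general point of the source.
\item In a smooth projective family over an irreducible base, a line bundle
which is nef (respectively, of infinite order) on one fiber is so on the
very general fiber and on the generic fiber.
\end{itemize}

\subsection{Quadrics through $n+3$ points}\label{sub:n+3}
Put $N=n+3$. Identify $\PP^{n+1}$ with the space of lines in
$\C^N/\C(1,\dots,1)$, and let $p_i$ be the class of the basis vector $e_i$.
Let $\Lambda$ be the space of quadratic forms vanishing at $p_1,\dots,p_N$.
After setting $x_N=0$, these are the square-free quadratic forms whose
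coefficients add up to zero. Hence $\Lambda$ is spanned by the products
$(x_i-x_j)(x_l-x_m)$ with four distinct indices.

A general $q=\sum_{i<j\leq N}a_{ij}x_ix_j\in\Lambda$ defines a smooth
quadric $Q$ and has all $a_{ij}\neq0$. For any $q\in\Lambda$ set
\begin{equation}\label{Fq}
 F_q:=q\Big(\frac1{v_1-t},\dots,\frac1{v_N-t}\Big)\prod_{\nu}(v_\nu-t)
 =\sum_{i<j}a_{ij}\prod_{\nu\neq i,j}(v_\nu-t).
\end{equation}
For $q=(x_i-x_j)(x_l-x_m)$ this polynomial is
\begin{equation}\label{Fijlm}
 F_{ij|lm}:=(v_i-v_j)(v_l-v_m)\prod_{\nu\neq i,j,l,m}(v_\nu-t).
\end{equation}
So $F_q$ is an $\mathrm{SL}_2$-invariant form of degree $n-1$ in $t$ and of
degree one in each $v_\nu$.

For $r\in\{2,3\}$, let $B_r$ be the $(n-r)$-dimensional variety of tuples
$(v_{r+1},\dots,v_N)$ of distinct complex numbers whose last three entries
are $1,2,3$. Define
\[
 W_r:=\{F_q=0\}\subseteq P_r:=(\PP^1)^{r+1}\times B_r,
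\]
where $t,v_1,\dots,v_r$ are the coordinates on $(\PP^1)^{r+1}$. The next
lemma rests on Kapranov's description of pointed rational curves~\cite{Ka}.

\begin{lemma}\label{modelA}
For general $q\in\Lambda$, a large open subset of $W_r$ is isomorphic to an
open subset of $X$.
\end{lemma}
\begin{proof}
Let $P_r^\circ\subseteq P_r$ be the open set where $t$ equals at most one of
$v_1,\dots,v_N$. Let $\kappa\colon P_r\dashrightarrow\PP^{n+1}$ be given by
$x_\nu=1/(v_\nu-t)$. Thus $x_\nu$ is the value at $v_\nu$ of an affine
coordinate on $\PP^1\setminus\{t\}$. This description is intrinsic, so in
local computations we may assume all points finite.

Where $t$ differs from all the $v_\nu$, the map $\kappa$ is a morphism which
avoids the $p_i$. It is injective there, since $x$ determines the
configuration $(t,v_1,\dots,v_N)$ up to $\PGL_2$ and three of the points are
fixed. Near a point of $P_r^\circ$ with $t=v_i$, the map is represented by
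the vector
\[
 e_i+(v_i-t)\sum_{\nu\neq i}x_\nu e_\nu,
\]
and the $x_\nu$ with $\nu\neq i$ are regular and not all equal. So $\kappa$
lifts to $T$ and the pull-back of $E_i$ is $\{v_i-t=0\}$. This divisor is
sent to $E_i$ by $(x_\nu)_{\nu\neq i}$, taken up to affine transformations,
which again determines the configuration. Hence $P_r^\circ\to T$ is an open
immersion.

The value of $q$ at the displayed vector is $(v_i-t)F_q$ times a unit, so
$F_q$ is the equation of $X$ on $P_r^\circ$. Finally, $P_r\setminus
P_r^\circ$ is a union of irreducible sets $\{t=v_i=v_j\}$ of codimension two.
On such a set $F_q=a_{ij}\prod_{\nu\neq i,j}(v_\nu-t)$ is not identically
zero. Thus $W_r\cap P_r^\circ$ is large in $W_r$.
\end{proof}

\subsection{Seven points on a quadric threefold}\label{sub:seven}
Let $(n,k)=(3,7)$ and let $p_1,\dots,p_4$ be the coordinate points at
infinity of $\A^4\subset\PP^4$. Then $Q$ has affine equation
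\begin{equation}\label{affine}
 \sum_{i<j}a_{ij}x_ix_j+\sum_ib_ix_i+c=0.
\end{equation}
Read as a multilinear form, this defines a hypersurface $W\subset(\PP^1)^4$.
The multilinear forms of this shape are exactly those singular at
$o=(\infty,\dots,\infty)$.

On the $i$-th factor, pass to the coordinate $y_i$ which takes the values
$0,1,\infty$ at $p_5,p_6,p_7$. The equation of $W$ becomes an element $f$ of
the space $\mathcal F$ of multilinear forms in $y_1,\dots,y_4$ vanishing at
the points $0,1,\infty$ of the small diagonal. Let
$\mathcal D\subseteq\mathcal F$ be the closure of the set of forms obtained
in this way; it is an irreducible cone. For general data $o$ is an ordinary
double point of $W$, because the $a_{ij}$ are general. Its $y$-coordinates
are distinct, because $p_5,p_6,p_7$ are general in $\A^4$.

Let $\mathcal V$ be the variety of quadruples $v$ of distinct complex
numbers. The form
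\[
 \chi_v:=(y_1-y_2)(y_3-y_4)(v_1-v_3)(v_2-v_4)
 -(y_1-y_3)(y_2-y_4)(v_1-v_2)(v_3-v_4)
\]
vanishes on the $\PGL_2$-orbit of $v$ and on the small diagonal.

\begin{lemma}\label{morse}
For general $v\in\mathcal V$, the set $\mathcal D+\C\chi_v$ is dense in
$\mathcal F$.
\end{lemma}
\begin{proof}
Take a general $f\in\mathcal D$ and any $v$ with $\chi_v(o)\neq0$. Then
$f/\chi_v$ has a nondegenerate critical point at $o$, with critical value
zero. If $f'\in\mathcal F$ is close to $f$, the implicit function theorem
gives a critical point $o'$ of $f'/\chi_v$ close to $o$, with small critical
value $\varepsilon$. The form $f'-\varepsilon\chi_v$ is singular at $o'$. In
the coordinates $x_i=1/(y_i-o_i')$ it has the shape~\eqref{affine} and
defines a small deformation of the pointed quadric of $f$. So it lies in
$\mathcal D$.
\end{proof}

\begin{lemma}\label{span}
Let $\ell_1,\dots,\ell_m$ be pairwise non-proportional linear forms on
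$\PP^1$. The products $\prod_i\ell_{\sigma(i)}(y_i)$, for $\sigma\in S_m$,
span the space of multilinear forms on $(\PP^1)^m$ whose restriction to the
small diagonal is a multiple of $\ell_1\cdots\ell_m$.
\end{lemma}
\begin{proof}
It suffices to obtain the forms vanishing on the diagonal. These make up the
kernel of the symmetrization map, so they are spanned by the forms
$(y_i-y_j)g$, with $g$ multilinear in the other $m-2$ variables. Expanding
one variable at a time in two of the $\ell_\nu$ not yet used, we may assume
that $g$ is a product of $m-2$ distinct $\ell_\nu$. If $\ell,\ell'$ are the
two remaining ones, then $\ell(y_i)\ell'(y_j)-\ell'(y_i)\ell(y_j)$ is a
nonzero multiple of $y_i-y_j$.
\end{proof}

A general $f\in\mathcal F$ has a fourth zero $u\neq0,1,\infty$ on the
diagonal. By Lemma~\ref{morse} so does a general $f\in\mathcal D$. Let
$\ell_1=y$, $\ell_2=y-1$, $\ell_3=1$, $\ell_4=y-u$ be the linear forms
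vanishing at $0,1,\infty,u$. By Lemma~\ref{span},
\begin{equation}\label{gamma}
 f=\sum\gamma_{ijlm}\,\ell_1(y_i)\,\ell_2(y_j)\,\ell_3(y_l)\,\ell_4(y_m),
\end{equation}
where $(i,j,l,m)$ runs over the permutations of $(1,2,3,4)$.

The M\"obius transformation sending $w_1,w_2,w_3$ to $0,1,\infty$ is
\[
 g_w(z)=\big((z-w_1)(w_2-w_3):(z-w_3)(w_2-w_1)\big).
\]
On these homogeneous coordinates $\ell_1,\dots,\ell_4$ take the values
\[
 (z-w_1)(w_2-w_3),\quad (z-w_2)(w_1-w_3),\quad (z-w_3)(w_2-w_1),\quad
 zA_0-A_1,
\]
where $A_0,A_1$ are the trilinear forms in $w$ defined by
\[
 zA_0-A_1=(z-w_1)(w_2-w_3)-u(z-w_3)(w_2-w_1).
\]
Since $u\neq0,1$, the common zero set of $A_0$ and $A_1$ is the small
diagonal $\Delta\subset(\PP^1)^3$. Substituting in~\eqref{gamma} we get
\begin{equation}\label{pullback}
 f(g_w(v_1),\dots,g_w(v_4))=(w_2-w_3)(w_1-w_3)(w_2-w_1)\,G,
\end{equation}
where
\begin{equation}\label{G}
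\begin{gathered}
 G=A_0G_1-A_1G_0,\qquad G_0=\sum_mM_m,\qquad G_1=\sum_mv_mM_m,\\
 M_m=\sum_{i,j,l}\gamma_{ijlm}(v_i-w_1)(v_j-w_2)(v_l-w_3).
\end{gathered}
\end{equation}

Let $Z_v\subset(\PP^1)^3$ be the union of $\Delta$ and the twelve lines
$\{w_j=w_l=v_i\}$. Let $B'\subset\mathcal V$ be any curve obtained by fixing
$v_1,v_2,v_3$, and put
\[
 P^\circ:=\{(w,v)\in(\PP^1)^3\times B' : w\notin Z_v\}.
\]

\begin{lemma}\label{modelB}
For general $f\in\mathcal D$, a large open subset of $\{G=0\}\cap P^\circ$
is isomorphic to an open subset of $X$.
\end{lemma}
\begin{proof}
The part of $(\PP^1)^4$ where at most one $x_i$ is infinite is an open subset
of the blow-up of $\PP^4$ at $p_1,\dots,p_4$. Since $a_{ij}\neq0$, the
hypersurface $W$ contains no surface $\{x_i=x_j=\infty\}$. Hence the blow-up
$\widetilde W$ of $W$ at $p_5,p_6,p_7$ has a large open subset which is open
in $X$.

Consider $\psi(w,v):=(g_w(v_i))_i$. The two homogeneous coordinates of
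$g_w(v_i)$ have no common zero on $P^\circ$. Where the $w_j$ are distinct,
$\psi$ is injective and avoids the diagonal. Near $w_2=w_3$ we have
\[
 y_i=\frac{w_2-w_3}{w_2-w_1}\cdot\frac{v_i-w_1}{v_i-w_3}.
\]
So $\psi$ lifts to the blow-up of $(\PP^1)^4$ at $p_5$, and the exceptional
divisor pulls back to $\{w_2-w_3=0\}$. On this divisor the lift is the point
$\big((v_i-w_1)/(v_i-w_3)\big)_i$ of $\PP^3$, which determines $(w_1,w_3,v)$
up to $\PGL_2$. The other two divisors $w_j=w_l$ are symmetric to this one.
Thus $\psi$ is an open immersion of $P^\circ$ into the blow-up of $(\PP^1)^4$
at $p_5,p_6,p_7$. As $W$ is smooth at these points,
\eqref{pullback} shows that $G$ is the equation of $\widetilde W$ on
$P^\circ$.
\end{proof}

\section{Mordell-Weil groups}\label{sec:mw}

This section constructs the genus one fibrations of
Theorem~\ref{fibrations}. In both cases the fibers are {\em sextics}, by
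which we mean smooth curves $C\subset(\PP^1)^3$ cut out by two trilinear
forms. A sextic is connected and has genus one, and
$L:=\mathcal O(1,-1,0)$ has degree zero on it. We call $C$ {\em good} if
$L|_C$ has infinite order.

\begin{lemma}\label{good}
A very general pair of trilinear forms defines a good sextic.
\end{lemma}
\begin{proof}
One example suffices. Take a genus one curve and two line bundles of degree
two whose difference has infinite order. They embed the curve in
$\PP^1\times\PP^1$ with bidegree $(2,2)$. Its equation is a quadratic form in
the four Segre coordinates, so it can be written as $R_1R_4-R_2R_3$ with
bilinear $R_i$. The $R_i$ have no common zero since the curve is smooth.
Therefore $\{w_3R_1+R_2=w_3R_3+R_4=0\}$ projects isomorphically onto it.
\end{proof}

\begin{proposition}\label{elliptic}
Let $X$ be $Q^4_7$ or $Q^3_7$. There is a dense open subset $U\subseteq X$
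which is a family of sextics $\pi\colon U\to B$ over a smooth variety, with
good very general fiber.
\end{proposition}

It is enough to find such a family in which a large open subset of the total
space is open in $X$. Indeed, the complement of that subset has dimension
less than $\dim B$, and we can remove its image from $B$. We treat the two
cases in turn.

\subsection{Dimension four}
\begin{proof}[Proof of Proposition~\ref{elliptic} for $Q^4_7$]
We use the model $W_3$, where $F_q$ is a cubic form in $t$. Fix
$\beta=(v_4,\dots,v_7)\in B_3$ with $v_4\neq0$.

We first claim that, for general $q$, the cubic $F_q(\,\cdot\,,v)$ is nonzero
for every $v\in(\PP^1)^3\times\{\beta\}$. The set of those $v$ whose seven
entries take exactly $4+s$ values has dimension $s$. For such a $v$, choose a
set $I$ of $4+s$ indices with distinct values. Up to nonzero constants and a
common factor, the forms~\eqref{Fijlm} with indices in $I$ are the products
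$\prod_{\nu\in J}(v_\nu-t)$, with $J\subset I$ and $|J|=s$. These span all
forms of degree $s$. So $F_q(\,\cdot\,,v)=0$ imposes at least $s+1$ linear
conditions on $q$, and the claim follows.

Shrink $B_3$ around $\beta$ so that the cubic is nowhere zero. It then
defines a morphism $(\PP^1)^3\times B_3\to\PP^3$. The variety $W_3$ is the
pull-back under this morphism of the map $\PP^1\times\PP^2\to\PP^3$ which
multiplies a linear and a quadratic binary form. Recording the quadratic
factor $R$ instead of the linear one gives
\[
 W_3\cong\{(v,R): R\text{ divides }F_q(\,\cdot\,,v)\}
 \subset(\PP^1)^3\times B_3\times\PP^2.
\]
Let $\pi$ be the projection to $B_3\times\PP^2$. Locally over this base,
$W_3$ is cut out by two trilinear forms. If $R$ has roots $\infty$ and $0$,
then by~\eqref{Fq} and~\eqref{Fijlm} the fiber $C$ over $(\beta,R)$ is
\[
 q(v_1,\dots,v_7)=0,\qquad v_1\cdots v_7\,q(1/v_1,\dots,1/v_7)=0.
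\]

Consider the points $z=(0,0,0,v_4,\dots,v_7)$ and
$z'=(0,0,0,1/v_4,\dots,1/v_7)$ of $\PP^5$. The functions $1,v,1/v$ are
linearly independent on any three of $v_4,\dots,v_7$. So $p_1,p_2,p_3,z,z'$
span a hyperplane $\Pi$ which contains none of $p_4,\dots,p_7$. The
restriction of the $14$-dimensional space $\Lambda$ to $\Pi$ therefore has a
$2$-dimensional kernel. Hence it is onto the $12$-dimensional space of
quadrics of $\Pi$ through $p_1,p_2,p_3$. It follows that the equations of $C$
are
\[
 \sum_{i<j\leq3}a_{ij}v_iv_j+\sum_{i\leq 3}b_iv_i+c,\qquad
 v_1v_2v_3\Big(\sum_{i<j\leq3}\frac{a_{ij}}{v_iv_j}
 +\sum_{i\leq3}\frac{b'_i}{v_i}+c'\Big),
\]
and that the eleven coefficients take all values as $q$ varies.

A general pencil of trilinear forms is spanned by its member without the
monomial $v_1v_2v_3$ and its member without constant term. These have the
shape above, except that the second has coefficients $a'_{ij}$ in place of
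$a_{ij}$. A rescaling $v_i\mapsto\lambda_iv_i$ with
$(\lambda_i\lambda_j)^2=a'_{ij}/a_{ij}$ removes the difference. By
Lemma~\ref{good}, $C$ is a good sextic for some $q$, hence for very general
$q$. Then $\pi$ is a family of sextics near $C$, and Lemma~\ref{modelA}
completes the proof.
\end{proof}

\subsection{Dimension three}
\begin{proof}[Proof of Proposition~\ref{elliptic} for $Q^3_7$]
We keep the notation of Subsection~\ref{sub:seven}. We first show that the
map $(\gamma,v)\mapsto(G_0,G_1)$ given by~\eqref{G} dominates the space of
pairs of trilinear forms. By Lemma~\ref{span}, as $\gamma$ varies, the four
$M_m$ are arbitrary trilinear forms subject only to $M_m|_\Delta$ being a
multiple of $\varphi_m:=\prod_{i\neq m}(z-v_i)$.

Given a general pair $(G_0,G_1)$, let $v_1,\dots,v_4$ be the roots of the
quartic $zG_0|_\Delta-G_1|_\Delta$. By Lagrange interpolation,
$G_0|_\Delta=\sum\mu_m\varphi_m$ for some constants $\mu_m$. Then
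$G_1|_\Delta=\sum v_m\mu_m\varphi_m$, because the two cubics agree at
$v_1,\dots,v_4$. Choose $M_m$ with restriction $\mu_m\varphi_m$. Since
$v_1\neq v_2$, we can correct $M_1$ and $M_2$ by forms vanishing on $\Delta$
so that $\sum M_m=G_0$ and $\sum v_mM_m=G_1$. This proves dominance.

So for very general $(\gamma,v)$ the curve $\{G_0=G_1=0\}$ is a good sextic
disjoint from $\Delta$. It also misses the twelve lines of $Z_v$. Indeed, the
corrections just used keep $v$ fixed and add to $G_0,G_1$ arbitrary forms
vanishing on $\Delta$, and such forms have no base point outside $\Delta$.

Call $(f,v)\in\mathcal F\times\mathcal V$ {\em admissible} if $u$ is defined
and the form $G$ of~\eqref{pullback} can be written as $A_0G'_1-A_1G'_0$,
where $G'_0,G'_1$ define a good sextic disjoint from $Z_v$. We have shown
that a very general pair is admissible. Adding a multiple of $\chi_v$ to $f$
changes neither $u$ nor $G$. By Lemma~\ref{morse} the map
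\[
 \mathcal D\times\C\times\mathcal V\to\mathcal F\times\mathcal V,\qquad
 (f,\varepsilon,v)\mapsto(f+\varepsilon\chi_v,v)
\]
is dominant. Hence for very general $f\in\mathcal D$ there is a $v^0$ such
that $(f,v^0)$ is admissible.

Fix such a pair, an expression~\eqref{gamma} for $f$, and the curve $B'$
through $v^0$. Since $A_0$ and $A_1$ are coprime, at $v^0$ we have
$G'_i=G_i-s^0A_i$ for a constant $s^0$. Consider
\[
 \mathcal C:=\{G_0-sA_0=G_1-sA_1=0\}\subset(\PP^1)^3\times B'\times\A^1
\]
and its projection $\pi$ to $B'\times\A^1$. Away from $\Delta$, forgetting
$s$ is an isomorphism of $\mathcal C$ with $\{G=0\}$. The fiber over
$(v^0,s^0)$ is a good sextic disjoint from $Z_{v^0}$. So over a neighborhood
of this point $\mathcal C$ is a family of sextics whose total space is open
in $\{G=0\}\cap P^\circ$. Lemma~\ref{modelB} completes the proof.
\end{proof}

\section{Cones}\label{sec:cones}

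We now turn fibrations into statements about $\Psef(X)$, first for curves
and then for surfaces.

\subsection{Genus one fibrations}
An infinite Mordell-Weil group is a known obstruction to finite generation;
see~\cite{To,HLTU,LTU}. We need a version for fibrations defined only on an
open subset. As in~\cite[Section~1.1]{LTU}, we compute intersections on the
surface lying over a general curve of the base. For closely related
statements see~\cite{FPP} on fibered surfaces and~\cite{Le} on classes that
are numerically trivial on fibers.

\begin{proposition}\label{obstruction}
Let $X$ be a smooth projective variety with $H^1(X,\mathcal O_X)=0$. Let
$U\subseteq X$ be a dense open subset and $\pi\colon U\to B$ a smooth
projective family of genus one curves. Suppose that some $L\in\Pic(U)$ has
degree zero and infinite order on the very general fiber. Then $\Psef(X)$ is
not polyhedral and $-K_X$ is not big.
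\end{proposition}
\begin{proof}
The fibers $C$ cover $U$ and $K_X\cdot C=0$, so $-K_X$ is not big.

Extend $L$ to $X$ and let $U_\eta$ be the generic fiber. The restriction
$\Pic(X)\to\Pic(U_\eta)$ is onto. Its kernel is generated by the vertical
prime divisors, that is, those disjoint from $U_\eta$. If $A$ is ample and
$m>0$, then $mL+A$ is effective on $U_\eta$ by Riemann-Roch. Taking closures
of divisors, we see that the image of $\Eff(X)$ in $\Pic(U_\eta)_\R$ contains
$L+A/m$ for all $m$. Assume that $\Psef(X)$ is polyhedral. Its image is then
closed, so there is a pseudoeffective class $D=L+V$ with $V$ a vertical
$\R$-divisor.

Extend $\pi$ to a morphism $\widetilde X\to\overline B$ of smooth projective
varieties, with $\widetilde X$ dominating $X$. Let $\Gamma\subset\overline B$
be a very general complete intersection curve and let $S$ be the smooth
surface above it. The class $D|_S$ is pseudoeffective and $D\cdot C=0$. Both
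parts of its Zariski decomposition then have degree zero on $C$. So the
negative part is contained in fibers, and the positive part is numerically a
multiple of $C$ by the Hodge index theorem. Thus $L|_S$ is numerically a
real, hence also a rational, combination of fiber components. A positive
multiple of $L|_S$ therefore differs from a combination of fiber components
by an element of $\Pic^0(S)$.

As $H^1(\widetilde X,\Q)=0$, the group $H^1(C,\Q)$ has no nonzero
$\pi_1(B)$-invariants by~\cite[Th\'eor\`eme~4.1.1]{De}. The map
$\pi_1(\Gamma\cap B)\to\pi_1(B)$ is onto by the Lefschetz theorem. So
$H^1(S,\Q)\to H^1(C,\Q)$ is zero, and so is $\Pic^0(S)\to\Pic^0(C)$. Hence
$L$ is torsion on every fiber over $\Gamma\cap B$. This is impossible, since
$\Gamma$ passes through a very general point of $B$.
\end{proof}

\subsection{Surfaces of tridegree $(d,1,1)$}
Let $h_0,h_1,h_2$ be the classes of the three factors of $(\PP^1)^3$, whose
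coordinates are $t,v_1,v_2$. On a smooth surface $S$ of tridegree $(d,1,1)$,
\[
 h_i^2=0,\quad h_0h_1=h_0h_2=1,\quad h_1h_2=d,\quad K_S=(d-2)h_0-h_1-h_2.
\]
The Gram determinant is $2d$, so the $h_i$ are numerically independent. The
symmetry of infinite order in the next lemma was used by Dionne and
Roth~\cite{DR} to study Seshadri constants on $\PP^1\times\PP^1$. We include
the short argument.

\begin{lemma}\label{nef}
Let $d\geq4$. There is an infinite set $\Sigma$ of integral combinations of
$h_0,h_1,h_2$ such that, on a very general $S$, each $D\in\Sigma$ is nef and
satisfies $D^2=0$ and $K_S\cdot D=-2$.
\end{lemma}
\begin{proof}
Write $S$ as $v_2R=R'$, with $R,R'$ of bidegree $(d,1)$ in $(t,v_1)$. Then
$S$ is the blow-up of $\PP^1\times\PP^1$ at the $2d$ base points of the
pencil $\langle R,R'\rangle$, and the total exceptional class is
$dh_0+h_1-h_2$. By the Koszul complex the base points determine the pencil.
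Pencils and sets of $2d$ points both depend on $4d$ parameters. So a very
general $S$ is the blow-up at $2d$ very general points.

Consequently the set of combinations of the $h_i$ which are nef on a very
general $S$ is stable under two isometries fixing $K_S$. The first, $\sigma$,
comes from exchanging $v_1$ and $v_2$. The second, $\tau$, comes from
exchanging the factors of the blown-up $\PP^1\times\PP^1$; it swaps $h_0,h_1$
and fixes the exceptional class. They are the reflections in
$\alpha=h_1-h_2$ and $\alpha'=h_0-h_1$, where $\alpha^2=-2d$,
$\alpha'^2=-2$ and $\alpha\cdot\alpha'=d$. On the pair
$(a,b)=(D\cdot\alpha,D\cdot\alpha')$ the product $\sigma\tau$ acts by
\[
 (a,b)\mapsto(-a-db,\ a+(d-1)b).
\]
This map has determinant one and trace $d-2$. For $d\geq5$ its eigenvalues
are not roots of unity. For $d=4$ it is unipotent and does not fix $(0,-1)$.
In both cases $h_0$, which corresponds to $(0,-1)$, has an infinite orbit,
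and we take this orbit as $\Sigma$.
\end{proof}

\begin{lemma}\label{dominant}
Let $n\geq5$ and $d=n-1$. Up to the diagonal action of $\PGL_2$, a general
surface of tridegree $(d,1,1)$ is a fiber of $W_2\to B_2$ for some
$q\in\Lambda$.
\end{lemma}
\begin{proof}
Such a surface meets the small diagonal in $d+2$ distinct points
$v_3,\dots,v_N$, which we normalize to a point of $B_2$. The forms of
tridegree $(d,1,1)$ vanishing at these points make up a space of dimension
$4(d+1)-(d+2)=3d+2$. By~\eqref{Fq} it contains every $F_q$. To see that the
$F_q$ fill it, consider the following forms, with $i,j,l,m\geq3$.
\begin{itemize}
\item The $F_{ij|lm}$ span $(v_1-t)(v_2-t)$ times the forms of degree $d-2$
in $t$. This space has dimension $d-1$.
\item The $F_{1j|lm}$ vanish on $v_2=t$. Their restrictions to $v_1=t$ span
$(v_2-t)$ times the forms of degree $d$ in $t$, a space of dimension $d+1$.
\item The same holds for the $F_{2j|lm}$, with $v_1$ and $v_2$ exchanged.
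\item The form $F_{13|24}$ does not vanish on the diagonal, while all the
previous ones do.
\end{itemize}
Together they span a space of dimension at least $(d-1)+2(d+1)+1=3d+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibrations}]
For $Q^3_7$ and $Q^4_7$ take the fibration of Proposition~\ref{elliptic}.
The bundle $L$ gives a rational point of infinite order on the Jacobian of
the generic fiber, and Proposition~\ref{obstruction} applies.

Let $n\geq5$ and let $S$ be the generic fiber of $W_2\to B_2$, a projective
surface over $\C(B_2)$. By Lemmas~\ref{nef} and~\ref{dominant}, for some
point of $\Lambda\times B_2$ the fiber is smooth and all classes of $\Sigma$
are nef on it. Hence for very general $q$ the same is true of $S$.
Lemma~\ref{modelA} gives the open set $U$, whose generic fiber is large in
$S$. Restriction of divisors is therefore a linear surjection
$N^1(X)\to N^1(S)$ which sends $\Eff(X)$ onto $\Eff(S)$ and $K_X$ to $K_S$.

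By the Hodge index theorem each class of $\Sigma$ spans an extremal ray of
the nef cone of $S$. These rays are distinct, since the classes have the same
nonzero degree against $K_S$. So the dual cone $\Psef(S)$ is not polyhedral,
and neither is $\Psef(X)$. If $-K_X$ were big, then $-K_S$ would lie in the
interior of $\Psef(S)$. Only finitely many integral nef classes could then
satisfy $K_S\cdot D=-2$, whereas $\Sigma$ is infinite.
\end{proof}

\section{Cox rings}\label{sec:cox}

It remains to prove finite generation below the bound. We obtain it from a
singular model with nef and big anticanonical class. Recall that a birational
map $Y\dashrightarrow X$ is a {\em contraction} if its inverse contracts no
divisor. The following is standard.

\begin{lemma}\label{descend}
Let $Y$ be a projective Gorenstein variety with canonical singularities such
that $-K_Y$ is big and base point free. If $Y\dashrightarrow X$ is a
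birational contraction to a smooth projective variety, then $X$ is log Fano.
\end{lemma}
\begin{proof}
For general $D\in|-2K_Y|$ the pair $(Y,D/2)$ is klt. Let $\Theta$ be the
push-forward of $D/2$. The divisors $D$ and $2\Theta$ are the polar divisors
of the same rational bicanonical form, which has no zeros on $Y$ or on $X$.
So $K_X+\Theta\sim_\Q0$ and the two pairs have the same discrepancies. As
$\Theta$ is big, $\Theta\sim_\Q A+\Theta'$ with $A$ ample and $\Theta'$
effective. For small rational $\varepsilon>0$, the boundary
$(1-\varepsilon)\Theta+\varepsilon\Theta'$ makes $X$ log Fano.
\end{proof}

We also use a theorem of Bath, Musta\c t\u a and Walther~\cite{BMW}: an affine
hypersurface defined by an irreducible polynomial of degree at most one in
each variable is normal and has rational singularities. Being Gorenstein, it
then has canonical singularities~\cite[Corollary~5.24]{KM}.

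\begin{proof}[Proof of Theorem~\ref{logfano}]
Complete the given set to $n+2$ linearly independent points of $Q$. By
Lemma~\ref{descend} it suffices to find a suitable $Y$ for the blow-up $X$ at
these points. Take them as coordinate points, so that
$Q=\{\sum_{i<j}a_{ij}x_ix_j=0\}$.

The variety $T$ is smooth and toric. Its rays are
$\pm\rho_1,\dots,\pm\rho_{n+2}$, where $\rho_i$ corresponds to $\{x_i=0\}$
and $-\rho_i$ to $E_i$. Let $\iota$ be the birational involution of $T$
induced by the standard Cremona transformation $x_i\mapsto1/x_i$, and let $Y$
be the strict transform of $X$ under $\iota$.

The cones containing at most one of the $\rho_i$ are the faces of the cones
$\langle\rho_i,-\rho_j\rangle$, $i\neq j$, and this collection is stable under
$-1$. So $\iota$ is an automorphism of the complement of the strict
transforms of the linear spaces $\{x_i=x_j=0\}$. These spaces have dimension
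$n-1>n/2$, so none lies in $Q$. Their strict transforms thus meet $X$ in
codimension at least two, and $Y\dashrightarrow X$ is a contraction.

Let $\xi_i,\eta_i$ be the Cox coordinates of $T$ attached to
$\rho_i,-\rho_i$. On the torus, $Y$ is defined by
\[
 \sum_{i<j}a_{ij}\,\eta_i\eta_j\prod_{\nu\neq i,j}\xi_\nu .
\]
Since $Q$ is smooth, no variable divides this polynomial, so it defines $Y$
on all of $T$. Each maximal toric chart is an affine space obtained by setting
some of the variables equal to one. There the integral hypersurface $Y$ has
an equation of degree at most one in each coordinate. So $Y$ is normal and
Gorenstein, with canonical singularities.

Put $E=\sum E_i$. The class of $\xi_\nu$ is $H-E+E_\nu$, hence
$Y\sim nH-(n-1)E$. As $-K_T=(n+2)H-nE$, adjunction gives
\[
 -K_Y=(2H-E)|_Y.
\]
The monomials $x_ix_j$, $i<j$, generate the ideal of the coordinate points
and embed the torus. Thus $-K_Y$ is base point free and big.
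\end{proof}

\begin{remark}\label{six}
The variety $X=Q^3_6$ is weak Fano by~\cite[Proposition~3.3]{MR}. One can
also see this in the coordinates of Subsection~\ref{sub:n+3}. The cubic
$(x_1-x_2)(x_3-x_4)(x_5-x_6)$ and its permutations give sections of
$3H-2\sum E_i$, which restricts to $-K_X$. Their base locus on $T$ is the
union of the strict transforms of the lines $\langle p_i,p_j\rangle$, which
is disjoint from $X$. Since $(-K_X)^3=6$, Lemma~\ref{descend} applies with
$Y=X$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{logfano} and Remark~\ref{six} show that (5) implies (2).
Condition (2) implies (4), and it implies (1)
by~\cite[Corollary~1.3.2]{BCHM}. Condition (1) implies (3), because the
degrees of the generators span the effective cone.

Suppose that (5) fails. Then $X$ has a birational morphism onto one of the
varieties $X'$ of Theorem~\ref{fibrations}. Push-forward is a linear
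surjection which sends $\Eff(X)$ onto $\Eff(X')$ and $K_X$ to $K_{X'}$. Since
(3) and (4) both fail for $X'$, they both fail for $X$.
\end{proof}

\end{document}
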